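\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

\title[Optimal rate for the Peierls-Nabarro model]
{The optimal rate of homogenization\\ for the Peierls-Nabarro model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monneau and Patrizi proved that the Peierls-Nabarro equation with periodic
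obstacles homogenizes to a non-local Hamilton-Jacobi equation. Under their
assumptions, we show that the convergence is uniform in space, with error
$O(1/|\log\ep|)$. This rate is optimal in every dimension and for every
admissible kernel, even for smooth data and at a single point of space. When
the potential is $C^{2,1}$ instead of $C^{1,1}$, the rate is algebraic.
\end{abstract}

\maketitle

\section{Introduction}
The Peierls-Nabarro model represents the dislocations in a slip plane of a
crystal as the transitions of a phase between the wells of a periodic
potential. When there are many dislocations, one wants to replace it with a
plastic flow rule for their density. Monneau and Patrizi \cite{mp} justified
this change of scale by a convergence theorem. Our aim is to determine
\emph{how large the resulting error can be}.

\subsection{Setting of the problem}
For $0<\ep\le 1/2$, let $u^\ep$ solve
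\begin{equation}\label{uep}
\begin{cases}
\p_tu^\ep=\I[u^\ep(t,\cdot)]-W'\left(\frac{u^\ep}{\ep}\right)
+\sigma\left(\frac t\ep,\frac x\ep\right)&\text{in }\R^+\times\R^N,\\
u^\ep(0,\cdot)=u_0&\text{on }\R^N,
\end{cases}
\end{equation}
where
$$\I[U](x)=\int(U(x+z)-U(x))\,\mu(dz),\qquad
\mu(dz)=g\left(\frac z{|z|}\right)\frac{dz}{|z|^{N+1}}.$$
We keep the assumptions of \cite{mp}:
\begin{itemize}
\item[(H1)] $g$ is continuous, positive and even on ${\bf S}^{N-1}$;
\item[(H2)] $W\in C^{1,1}(\R)$ is $1$-periodic;
\item[(H3)] $\sigma$ is Lipschitz continuous and $\Z^{N+1}$-periodic;
\item[(H4)] $u_0\in W^{2,\infty}(\R^N)$.
\end{itemize}
Given $p\in\R^N$ and $L\in\R$, let $w_{p,L}$ be the solution of
\begin{equation}\label{cell}
\p_\tau w=\I[w]+L-W'(w+p\cdot y)+\sigma(\tau,y),\qquad w(0,\cdot)=0.
\end{equation}
The effective Hamiltonian is $\Hb(p,L)=\lim_{\tau\to\infty}w_{p,L}/\tau$. By
\cite[Theorem 1.2]{mp}, $u^\ep$ converges locally uniformly to the viscosity
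solution of
\begin{equation}\label{eff}
\p_tu^0=\Hb(\nabla u^0,\I[u^0(t,\cdot)])\quad\text{in }\R^+\times\R^N,
\qquad u^0(0,\cdot)=u_0.
\end{equation}

\subsection{Main results}
Up to a power of $\ep$, the error is controlled by the modulus of continuity of
$\Hb$ at one point and in one variable:
$$\omega(\delta):=\Hb(0,\delta)-\Hb(0,-\delta).$$

\begin{thm}[Error estimate]\label{main}
Assume (H1)-(H4). There is $C$, depending only on $N,g,W,\sigma$ and
$\|u_0\|_{W^{2,\infty}}$, such that for $t\ge0$ and $\ep^{1/11}\le\eta\le1$
\begin{equation}\label{general}
\|u^\ep(t,\cdot)-u^0(t,\cdot)\|_\infty\le
C(1+t)\eta+t\,\omega\big(C\ep^{1/6}\eta^{-11/6}\big).
\end{equation}
In particular,
\begin{equation}\label{log}
\|u^\ep(t,\cdot)-u^0(t,\cdot)\|_\infty\le\frac{C(1+t)}{|\log\ep|}.
\end{equation}
\end{thm}

The logarithm cannot be improved, either globally or locally.

\begin{thm}[Optimality]\label{sharp}
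Let $N\ge1$ and let $g$ satisfy (H1). There are a potential $W$ satisfying (H2)
and a constant $\sigma$ with the following properties.
\begin{itemize}
\item[(i)] There are $u_0\in C_b^\infty(\R^N)$ and $c>0$ such that, for all
small $\ep$ and all $t\in[0,1]$,
$$\|u^\ep(t,\cdot)-u^0(t,\cdot)\|_\infty\ge\frac{ct}{|\log\ep|}-8\ep.$$
\item[(ii)] For every positive function $\vartheta(\ep)=o(1/|\log\ep|)$ there
is $u_0\in C_b^\infty(\R^N)$ such that
$$\limsup_{\ep\to0}\ \frac1{\vartheta(\ep)}
\sup_{0\le t\le1}|u^\ep(t,0)-u^0(t,0)|=+\infty.$$
\end{itemize}
\end{thm}

One more derivative on the potential rules out this slow convergence. The next
result therefore covers the classical sinusoidal potential with arbitrary
periodic obstacles and loads.

\begin{thm}[Algebraic rates]\label{algebraic}
Assume (H1)-(H4). The bound
$\|u^\ep(t,\cdot)-u^0(t,\cdot)\|_\infty\le C(1+t)\ep^\gamma$ holds
\begin{itemize}
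\item[(i)] with some $\gamma=\gamma(N,g,W,\sigma)>0$, if $W\in C^{2,1}(\R)$;
\item[(ii)] with $\gamma=1/17$, if $\sigma$ is independent of time and has zero
mean;
\item[(iii)] with $\gamma=1/11$, if $\min W'<\min\sigma\le\max\sigma<\max W'$.
\end{itemize}
\end{thm}

We do not claim that the exponents in Theorem \ref{algebraic} are optimal.

\subsection{Brief review of the literature}
The theorem of \cite{mp} was extended to operators of other orders by Patrizi
and Valdinoci \cite{pv}. In dimension one, Orowan's law and the equation of the
dislocation continuum were derived in \cite{mp2} and \cite{ps}. These results
are qualitative, and we know of no earlier rate for \eqref{uep}.

For first order Hamilton-Jacobi equations, Capuzzo-Dolcetta and Ishii \cite{ci}
proved the rate $\ep^{1/3}$. We borrow their idea of doubling variables at an
intermediate scale. For Hamiltonians periodic in $u/\ep$, Achdou and Patrizi
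\cite{ap} obtained the same rate, and Mitake, Ni and Tran \cite{mnt} obtained
the optimal rate $\ep$ in the convex case. Ibrahim and Monneau \cite{ibm} proved
a bound of order $1/|\log\ep|$ for scalar differential equations with slow and
fast variables. Like them, we compare with cell solutions on finite time
windows. Rates for non-local Hamilton-Jacobi equations without dependence on
$u/\ep$ are given in \cite{rt,crt}.

The number $\Hb(0,L)$ is an infinite-dimensional rotation number. For families
of circle diffeomorphisms, the rotation number is H\"older continuous in the
$C^2$ class (Graczyk \cite{gr}), while in the $C^1$ class it is log-H\"older
continuous \cite{gk} and generically not H\"older continuous \cite{la}.
Proposition \ref{holder} is an analogue of Graczyk's theorem, and its proof
adapts Denjoy's distortion argument. Our example uses the representation of
dislocation stresses by integer parts from \cite{fim}. Its choice of
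nonlinearity is suggested by the fast fractional KPP fronts of \cite{cr}.

\subsection{Organization of the paper}
Section \ref{mech} interprets the results, and Section \ref{strat} explains the
proofs. Section \ref{prelim} collects known facts. Theorems \ref{main},
\ref{sharp} and \ref{algebraic} are proved in Sections \ref{upper}, \ref{lower}
and \ref{alg} respectively. The Appendix contains the proof of
Lemma \ref{stair}.

\subsection{Notations}
Integrals against $\mu$ are principal values at $0$ and at infinity, so linear
terms contribute nothing. The parts of $\I$ coming from $|z|\le r$ and $|z|>r$
are $\I^{1,r}$ and $\I^{2,r}$. Note that $\mu(|z|>r)=C/r$ and
$\int_{|z|\le r}|z|^2\mu(dz)=Cr$. We set $K=\max\{1,\|W''\|_\infty\}$. The mean
of $\gamma$ over $\T^N=\R^N/\Z^N$ is $\av\gamma$, and $C_b^\infty$ consists of
the smooth functions that are bounded together with all their derivatives. The
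positive constants $c,C$ may change from line to line.

\section{Mechanical interpretation of the results}\label{mech}
The quantity $\Hb(0,L)$ is the slip rate of a crystal with no net dislocation
density under an extra stress $L$. Theorem \ref{main} says that the flow rule
\eqref{eff} is accurate to a power of $\ep$, unless this slip rate is extremely
sensitive to a small stress. In the example of Theorem \ref{sharp}, the load is
exactly the ideal shear strength, $\sigma=\max W'$. Widely spaced sources then
make the whole plane slip. Far from the sources, \eqref{eff} transmits stress
through a profile of amplitude much smaller than one Burgers vector. The
microscopic model must use whole dislocations instead, and it slips more
slowly.

\section{Strategies of the main proofs}\label{strat}
\subsection{Strategy for the error estimate}
We need neither smooth correctors nor the additional space variable of
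\cite{mp}. They are replaced by the following statement at the microscopic
scale.

\begin{prop}[Speed of almost flat solutions]\label{flat}
Let $B,S\ge1$, $R>0$ and $L,L'\in\R$. Let $U$ be bounded up to a linear function
of $y$ and solve
$$\p_\tau U=\I[U]+L'-W'(U)+\sigma(\tau,y)\quad\text{in }
[\tau_0-S,\tau_0]\times\R^N.$$
Set $\ell(\tau,y)=U(\tau_0,y_0)+\Lambda(\tau-\tau_0)+p\cdot(y-y_0)$. Suppose
that for $\tau_0-S\le\tau\le\tau_0$ and $|y-y_0|\le2R$
$$U(\tau,y)\le\ell(\tau,y)+B,\qquad
\int_{|z|>R}\big(U(\tau,y+z)-\ell(\tau,y)\big)\mu(dz)\le L.$$
Then $\Lambda\le\Hb(p,L+L'+CS/R)+C/S$, with $C=C(B,N,g,W,\sigma)$.
\end{prop}

After doubling variables, this leaves a small error in the second argument of
$\Hb$. We show that the non-local term absorbs it, unless both the slope and the
stress at the contact point are small. This is why only $\omega$ appears in
\eqref{general}.

\subsection{Strategy for the lower bound}
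A logarithmic modulus $\omega$ does not by itself give a counterexample, since
constant data produce an error $O(\ep)$. We use thin spikes standing on a flat
floor, with spacing of order $R$ and relative width about $e^{-X}$. Under a
stress $\delta$ the floor rises at speed about $1/|\log\delta|$. For a small
parameter $a$, our barriers show that the floor behaves as if
$\delta\ge R^{-1}e^{-(1-ca)X}$ in \eqref{eff}, but as if
$\delta\le R^{-1}e^{-(1-Ca^2)X}$ in \eqref{uep}. When $X$ and $\log R$ are
suitable multiples of $|\log\ep|$, the two speeds differ by $c/|\log\ep|$.

\subsection{Strategy for the algebraic rate}
Theorem \ref{algebraic}(i) follows from \eqref{general} and the next result.

\begin{prop}[H\"older continuity at zero slope]\label{holder}
If $W\in C^{2,1}(\R)$, there are $\al,C>0$ such that
$\Hb(0,L+\delta)-\Hb(0,L)\le C\delta^\al$ for all $L\in\R$ and $0<\delta\le1$.
\end{prop}

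The main point is that, when $\Hb(0,L)=m/q$, there is an orbit whose translates
are ordered and at least $q^{-C}$ apart.

\section{Results about solutions of the non-local equations}\label{prelim}
Problems \eqref{uep} and \eqref{eff} have unique viscosity solutions and satisfy
the comparison principle, and $|u^\ep-u_0|\le Ct$ \cite[Section 4.2]{mp}. The
function $\Hb$ is continuous and non-decreasing in $L$
\cite[Theorem 1.1]{mp}. By \cite[Proposition 6.4]{mp} and its proof, there is
$C_0=C_0(N,g,W,\sigma)$ such that, for all $p$ and $L$,
\begin{equation}\label{erg}
|w_{p,L}(\tau,y)-\Hb(p,L)\tau|\le C_0,\qquad|\Hb(p,L)-L|\le C_0.
\end{equation}
Comparing $u^0$ with $u_0\pm Ct$, with its own translates and with spatially
constant solutions gives
\begin{equation}\label{lip}
|u^0(t,x)-u^0(s,y)|\le C(|t-s|+|x-y|),\qquad\osc u^0(t,\cdot)\le\osc u_0.
\end{equation}

Since $\min g>0$, the kernel of $e^{t\I}$ is the convolution of the Poisson
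kernel at time $ct$ with a probability measure. Its gradient therefore has
$L^1$ norm at most $C/t$. The usual bootstrap in Duhamel's formula shows that
the solutions of \eqref{uep} and \eqref{cell} are uniformly continuous and, for
positive times, $C^1$ in time and $C^{1,\al}$ in space. Thus they satisfy their
equations pointwise.

\begin{lem}\label{logmod}
For $0<\delta\le1/2$ we have $\omega(\delta)\le C/|\log\delta|$.
\end{lem}
\begin{proof}
Gronwall's lemma gives $w_{0,\delta}-w_{0,-\delta}\le2\delta e^{K\tau}$. Hence
$\tau\omega(\delta)\le2C_0+2\delta e^{K\tau}$ by \eqref{erg}. Take
$\tau=|\log\delta|/K$.
\end{proof}

\section{The proof of the error estimate}\label{upper}
We first note a consequence of Proposition \ref{flat}. Apply it to
$U=w_{p',L}+p'\cdot y$, with $\Lambda=\Hb(p',L)$, $R=1/|p-p'|$ and $B=2C_0+2$.
The integral in its hypothesis is at most $C/R$. Therefore
\begin{equation}\label{slope}
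\Hb(p',L)\le\Hb(p,L+CS|p-p'|)+C/S\qquad\text{for all }S\ge1.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Estimate \eqref{log} follows from \eqref{general} with $\eta=\ep^{1/17}$ and
Lemma \ref{logmod}. The change $u\mapsto-u$ preserves the assumptions and
$\omega$, so it is enough to bound $u^\ep-u^0$ from above. Set
$$r=\sqrt{\ep\eta},\qquad S=1/\eta,\qquad\rho=\ep^{1/6}\eta^{-5/6},\qquad
\delta=S\ep/r=\eta\rho^3.$$
Then $\ep S\le r\le\eta$ and $r/\eta\le\delta\le\rho\le1$.

\step{Step 1: Doubling the variables.}
Fix $T>0$, and let $\theta=C_1\eta+\omega(C_1\rho/\eta)$ with $C_1$ large and
independent of $T$. For $0\le t\le T$ and $s\ge0$ define
$$\Psi(t,x,s,y)=u^\ep(t,x)-u^0(s,y)-\frac{|x-y|^2+|t-s|^2}{2\eta}-\theta t.$$
It suffices to show that $\sup\Psi\le C_1\eta$. Suppose that this fails.

We may assume that the supremum is attained at some $(t_0,x_0,s_0,y_0)$. Indeed,
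we can translate both solutions by elements of $\ep\Z^N$ along a maximizing
sequence and pass to locally uniform limits. These solve the same equations,
with a common datum satisfying the same bounds. By \eqref{lip},
$|x_0-y_0|+|t_0-s_0|\le C\eta$ and $\sup\Psi\le C(t_0+\eta)$. For $C_1$ large,
this forces $t_0>\eta$ and $s_0>0$. Put
$$p=\frac{x_0-y_0}\eta,\qquad\lam=\frac{t_0-s_0}\eta,\qquad
v(z)=u^0(s_0,y_0+z)-u^0(s_0,y_0),$$
and
\begin{equation}\label{vstar}
\begin{gathered}
v_*(z)=\inf_{k\in\R^N}\Big\{v(z+k)-p\cdot k+\frac{|k|^2}\eta\Big\},\\
L=\int_{|z|>r}v\,d\mu,\qquad L_*=\int_{|z|>r}v_*\,d\mu\le L.
\end{gathered}
\end{equation}

\step{Step 2: The two inequalities.}
A paraboloid touches $u^0$ from below at $(s_0,y_0)$. In particular
$v(z)\ge p\cdot z-|z|^2/\eta$, and the supersolution inequality gives
\begin{equation}\label{super}
\lam\ge\Hb(p,L-Cr/\eta)\ge\Hb(p,L-C\delta).
\end{equation}
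Let $\ell(t,x)=u^\ep(t_0,x_0)+(\lam+\theta)(t-t_0)+p\cdot(x-x_0)$. The
inequality $\Psi(t,x+z,s_0,y_0+z+k)\le\sup\Psi$ reads
$$u^\ep(t,x+z)\le\ell(t,x)+v(z+k)-p\cdot k
+\frac{|x-x_0-k|^2+|t-t_0|^2}{2\eta}.$$
Hence, for $t_0-\ep S\le t\le t_0$, $|x-x_0|\le2r$ and all $z$,
$$u^\ep(t,x+z)\le\ell(t,x)+v_*(z)+5\ep.$$
Since $v_*(0)\le0$, Proposition \ref{flat} applies to
$\ep^{-1}u^\ep(\ep\tau,\ep y)$ with $R=r/\ep$ and $B=5$. It gives
\begin{equation}\label{sub}
\lam+\theta\le\Hb(p,L_*+C\delta)+C\eta.
\end{equation}

\step{Step 3: Conclusion.}
For $C_1$ large, \eqref{super}, \eqref{sub} and the monotonicity of $\Hb$ imply
$L-L_*\le C\delta$. We now use the following lemma, proved in the next
subsection.

\begin{lem}[Rigidity at the contact point]\label{rigid}
Let $0<\rho,\eta\le1$ and $0<r\le\eta\rho$. Let $v$ be continuous, with
$|v|\le B$, $v(0)=0$ and $v(z)\ge p\cdot z-|z|^2/\eta$. If the quantities in
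\eqref{vstar} satisfy $L-L_*\le B\eta\rho^3$, then
$|p|+|L|\le C(B,N,g)\rho$.
\end{lem}

Subtracting \eqref{super} from \eqref{sub}, and using the lemma and
\eqref{slope}, we find
$$\theta\le\Hb(p,C\rho)-\Hb(p,-C\rho)+C\eta\le\omega(C\rho/\eta)+C\eta.$$
Here $C$ does not depend on $C_1$, so this is false for $C_1$ large. \qed

\subsection{Proof of Lemma \ref{rigid}}
Let $R=2/\rho$.

\step{Step 1: Estimate of $p$.}
Since $v-v_*\ge0$, its Lebesgue average over $\{R<|z|<2R\}$ is at most
$CR\eta\rho^3\le C\eta\rho^2$. The choice $k=\eta\rho\,p/|p|$ gives
$$v(z)-v_*(z)\ge v(z)-v(z+k)+\eta\rho|p|-\eta\rho^2.$$
The average of $v(z)-v(z+k)$ over this annulus is at least
$-CB|k|/R\ge-C\eta\rho^2$. Thus $|p|\le C\rho$.

\step{Step 2: Estimate of $L$.}
Let $s=\pm\eta\rho^2/2$ and $r_s=\max\{r,r/(1+s)\}$. In \eqref{vstar} choose
$$k=\begin{cases}-z&\text{if }r<|z|\le r_s,\\
sz&\text{if }r_s<|z|<R/(1+s),\\
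0&\text{if }|z|\ge R/(1+s).\end{cases}$$
The terms $p\cdot k$ integrate to zero. The first region contributes at most
$C|s|r/\eta$ to $L_*$. By the homogeneity of $\mu$ and the lower bound on $v$,
the second contributes at most
\begin{multline*}
(1+s)\int_{(1+s)r_s<|z|<R}v\,d\mu+\frac{Cs^2R}\eta\\
\le(1+s)\int_{r<|z|<R}v\,d\mu+\frac{C|s|r+Cs^2R}\eta.
\end{multline*}
The third contributes at most $(1+s)\int_{|z|>R}v\,d\mu+CB|s|/R$. Altogether,
$L_*\le(1+s)L+C|s|\rho$. Thus $-sL\le B\eta\rho^3+C|s|\rho$ for both signs of
$s$, which gives $|L|\le C\rho$. \qed

\subsection{Proof of Proposition \ref{flat}}
By periodicity we may assume $\tau_0>S$. Let $\delta=C_*S/R$ with $C_*$ large,
$\lam=\Hb(p,L+L'+\delta)$ and $M=2C_0+B+3$. Suppose that $\Lambda-\lam>M/S$, and
set $\tau_1=\tau_0-M/(\Lambda-\lam)>\tau_0-S$.

\step{Step 1: A planar solution.}
By \eqref{erg}, there is $k\in\Z$ such that $Z=w_{p,L+L'+\delta}+p\cdot y+k$
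satisfies
$$B\le Z-\ell+(\Lambda-\lam)(\tau-\tau_1)\le B+2C_0+1.$$
Let $D=U-Z$ and $Q=[\tau_1,\tau_0]\times\{|y-y_0|\le2R\}$. In $Q$ we have
$$D\le M,\qquad D(\tau_1,\cdot)\le0,\qquad D(\tau_0,y_0)\ge2.$$
Moreover $Z\ge\ell-M$ on $[\tau_1,\tau_0]\times\R^N$. Consequently, in $Q$,
\begin{equation}\label{far}
\I^{2,R}[D]\le L+(M-D)\,\mu(|z|>R).
\end{equation}

\step{Step 2: A moving barrier.}
Let $\chi$ be smooth and increasing, with $\chi,\chi',\chi''$ bounded and
$\chi(s)=e^s$ for $s\le\log(M+1)$. Put $A=KS+\log(M+1)$ and
$$\Gamma(\tau,y)=\chi\big(A|y-y_0|^2/R^2+K(\tau-\tau_0)\big).$$
In $Q$ we have $|\nabla^2\Gamma|\le CA^2/R^2$. Splitting the integral at
$|z|=R/A$, we get $\I^{1,R}[\Gamma]\le CA/R$ for $|y-y_0|\le R$.

Also $\Gamma>0$, $\Gamma(\tau_0,y_0)=1$, and $\Gamma\ge M+1$ where
$|y-y_0|\ge R$. There is therefore a first time at which $D$ touches $\Gamma$ in
$Q$. At the contact point, $\tau>\tau_1$, $|y-y_0|<R$ and $0<\Gamma\le M$. Using
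\eqref{far}, we obtain there
$$K\Gamma=\p_\tau\Gamma\le\p_\tau D\le\frac{C(A+M)}R-\delta+K\Gamma.$$
Since $A+M\le CS$, this is impossible for $C_*$ large. \qed

\section{Building of slowly converging solutions}\label{lower}
On functions of $x_1$, the operator $\I$ is a positive multiple of the
one-dimensional operator with $\mu(dz)=dz/z^2$. Since $\sigma$ will be constant,
a dilation of $x_1$ reduces Theorem \ref{sharp} to $N=1$ and this measure.

Fix a small absolute constant $a>0$, and set
$$b=3a,\qquad\zeta=a/40,\qquad\kappa=35/a.$$
In particular we require $\zeta>40b^2$. Let $f$ be $1$-periodic, with
$$f(u)=\min\Big\{\frac u{1-a},\frac{1-u}a\Big\}\quad\text{on }[0,1].$$
We take $\sigma=1/2$ and $W'=1/2-f$, so that \eqref{uep} becomes
$\p_tu^\ep=\I[u^\ep]+f(u^\ep/\ep)$. All data in this section belong to
$W^{2,\infty}$ and take values in $[0,1]$. Since $\Hb(0,0)=0$, we have
$0\le u^0\le1$. For a large parameter $X$ we put
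$$R=e^{\kappa X},\qquad r=Re^{-(1+3b^2)X}.$$

For small $\delta>0$, let $P=P(\delta)=\log(1+1/\delta)$, and let $h$ solve
$h'=P(f(h)+\delta)$ with $h(0)=-a$. Direct integration gives $h(a)=0$,
$h(z+1)=h(z)+1$ and, for $0\le z\le1$,
\begin{equation}\label{E}
E(z):=f(h(z))+\delta
=(1+\delta)\exp\Big(-P\min\Big\{\frac za,\frac{1-z}{1-a}\Big\}\Big).
\end{equation}
In particular $h\in C^{1,1}$, $|h''|\le P^2E/a$, and
$$\lfloor z-a\rfloor\le h(z)\le z+1,\qquad|h(z+s)-h(z)-s|\le1.$$

\subsection{Subsolutions of the homogenized equation}

\begin{lem}\label{speed}
{\rm(i)} If $\delta$ is small, $|p|\le e^{-P/2}$ and $L\ge\delta+17|p|/a$, then
$\Hb(p,L)\ge P^{-1}-P^{-2}$.

{\rm(ii)} There is $\ell_0$ such that, if $u_0\ge c$ on
$[x_0-\ell_0,x_0+\ell_0]$, then $u^0(t,x_0)\ge c$ for $0\le t\le1$.
\end{lem}
\begin{proof}
(i) By comparison, it suffices that $h(py+(P^{-1}-P^{-2})\tau)$ be a subsolution
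of $\p_\tau U=\I[U]+L+f(U)$. This means
$$|p|\,\I[h](z)+L-\delta+E(z)/P\ge0\qquad\text{for }0\le z\le1.$$
Suppose that $a/4\le z\le1-a/4$. Increments longer than $a/8$ contribute at most
$16/a$ to $|\I[h](z)|$, and shorter ones at most $P^2e^{-aP/8}\le1$. The
inequality follows. For the other values of $z$, it follows from
$E\ge e^{-P/4}$, $|\I[h]|\le3P^2/a$ and $|p|\le e^{-P/2}$.

(ii) Since $f(-a)=1$, we have $\Hb(0,-1)=0$. Applying \eqref{slope} with $S$ a
small multiple of $1/|p|$, we get $\Hb(p,-1/2)\ge-C|p|$ for small $p$. Let
$\chi$ be smooth and non-increasing, equal to $1$ on $[0,1/2]$ and to $0$ on
$[1,\infty)$. For $\ell_0$ large, $c\chi((|x-x_0|+Ct)/\ell_0)$ is a subsolution
of \eqref{eff} for $t\le1$, and it equals $c$ at $x_0$.
\end{proof}

For $0<A\le e^{-b^2X}$ define
$$\delta_A=AR^{-1}e^{-(1-\zeta+4b^2)X},\qquad
\lam_A=P(\delta_A)^{-1}-P(\delta_A)^{-2}.$$

\begin{prop}[The homogenized floor rises fast]\label{fast}
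Let $X$ be large and $Z\subset\R$ finite. There is a continuous function
$\Phi_A:\R\to[-A,0]$ with the following property. Let
$\Omega\subset\{r/4<\dist(\cdot,Z)<2\pi R\}$ be open. Let $F$ be closed and
disjoint from $\overline\Omega$, with
$$\int_F|x-x'|^{-2}dx'\le\delta_A\qquad\text{for }x\in\Omega.$$
Let $\underline u=d+\lam t+\Phi_A$, with $d\in\R$ and $0\le\lam\le\lam_A$.
Suppose that $\underline u\le1$ for $t\in[t',t'']$, and that
$\underline u\le u^0$ on $\{t'\}\times\Omega$ and on
$[t',t'']\times(\R\setminus(\Omega\cup F))$. Then $\underline u\le u^0$ on
$[t',t'']\times\Omega$.
\end{prop}
\begin{proof}
Let $\beta=1-\zeta$ and $r'=r/(4k)$, with $k=k(a)$ large. Set
$$\varphi(x)=A\big(\min\{1,|x/r'|^{-\beta}\}-1\big),\qquad
\Phi_A=\max_{z\in Z}\varphi(\cdot-z).$$
For $|x|\ge r/4$, scaling gives
$$\I[\varphi](x)=\frac{A(r')^\beta}{|x|^{1+\beta}}
\int\frac{\min\{|s|^{-\beta},|x/r'|^\beta\}-1}{(s-1)^2}\,ds.$$
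The part $|s|\ge1/2$ of the integral is bounded uniformly in $\beta$. The part
$|s|<1/2$ is at least $\frac89\int_{1/k}^{1/2}s^{\zeta-1}ds-C$. For $a$ small
and $k$ large, the integral is thus at least $1/(2\zeta)=20/a$. Hence, for
$r/4\le|x|\le2\pi R$ and $X$ large,
$$\I[\varphi]-\frac{17}a|\varphi'|\ge\frac{A(r')^\beta}{(2\pi R)^{1+\beta}}
\ge2\delta_A,\qquad|\varphi'|\le\frac{4A}r\le e^{-P(\delta_A)/2}.$$
By Lemma \ref{speed}(i), $\Hb(\varphi',\I[\varphi]-\delta_A)\ge\lam_A$ there.

If the conclusion fails, then for small $\nu>0$ the function
$\underline u-u^0-\nu(t-t')$ has a positive maximum on
$[t',t'']\times\overline\Omega$, at a point with $t>t'$ and $x\in\Omega$. Let
$z\in Z$ be nearest to $x$. Up to a constant, $(\lam-\nu)t+\varphi(\cdot-z)$
touches $u^0$ at this point. It lies below $u^0$ outside $F$, and below $u^0+1$
on $F$. The supersolution inequality, which also holds at a terminal time, gives
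$\lam-\nu\ge\lam_A$. This is a contradiction.
\end{proof}

\subsection{Supersolutions of the microscopic equation}
The positions of the dislocations in our barrier are the level sets of the
following function. It is constructed in the Appendix.

\begin{lem}[A staircase with small stress]\label{stair}
If $b$ is small and $X$ is large, there is a $\pi$-periodic function
$\phi\ge0$, smooth outside $\pi\Z$ and tending to $+\infty$ on $\pi\Z$, such
that:
\begin{itemize}
\item[(i)] $\phi\ge2e^{b^2X}$ where $\dist(y,\pi\Z)\le e^{-(1+3b^2)X}$, and
$\phi\le1$ where $\dist(y,\pi\Z)\ge e^{-X/2}$;
\item[(ii)] $|\phi'|+|\phi''|\le e^{30X}$ where $\phi\le e^X$;
\item[(iii)] for every $y\notin\pi\Z$,
$$J(y):=\int\frac{\lfloor\phi(y')-\phi(y)+b\rfloor}{(y'-y)^2}\,dy'
\le e^{-(1-35b^2)X}.$$
\end{itemize}
\end{lem}

In this subsection, $h$, $E$ and $P$ correspond to
$\delta=R^{-1}e^{-(1-35b^2)X}$, so that $aP\ge35X$. Define
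$$\lam^-=P^{-1}+P^{-2},\qquad\lam^+=\lam_A\ \text{ with }A=e^{-b^2X}.$$
Since $\zeta>40b^2$,
\begin{equation}\label{gap}
\lim_{X\to\infty}X\lam^-=\frac1{\kappa+1-35b^2}
<\frac1{\kappa+1-\zeta+5b^2}=\lim_{X\to\infty}X\lam^+.
\end{equation}

\begin{prop}[The microscopic floor rises slowly]\label{slow}
For $X$ large there is a positive $\varrho_X\in\pi R\Z$ with the following
property. Let $0\le d\le c\le1$. Suppose that $u_0\le c$ on $[-r,r]$, and that
$u_0(x)\le d$ whenever $|x|\le\varrho_X$ and $\dist(x,\pi R\Z)\ge r$. Then, for
$e^{-b^2X}\le\ep\le1/2$ and $0\le T\le1$,
$$u^\ep(T,0)\le\max\{c,d+\lam^-T\}+7\ep.$$
\end{prop}
\begin{proof}
{\bf Step 1: Reductions and definition of the barrier.}
Multiply $u_0$ by a cut-off function supported in $[-\varrho_X,\varrho_X]$ and
equal to $1$ on the middle half. This changes $u^\ep(T,0)$ by at most
$e^{K/\ep}(e^{T\I}{\bf1}_{\{|x|\ge\varrho_X/2\}})(0)$, which is less than $\ep$
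for $\varrho_X$ large. Next subtract $\ep\lceil d/\ep\rceil$, which leaves the
equation unchanged. At a total cost of $2\ep$, we may thus assume that $d=0$ and
that the upper bounds on $u_0$ hold on all of $\R$.

Let $M=\lceil1/\ep\rceil$ and
$M_0=\min\{M,\lceil\max\{c,\lam^-T\}/\ep\rceil+4\}$. For $t\le T$ set
$$V(t,y)=h\big(\phi(y)+1+\lam^-t/\ep\big),\qquad
\overline V=\begin{cases}\min\{V,M_0\}&\text{if }|y|\le\pi/2,\\
\min\{V,M\}&\text{otherwise.}\end{cases}$$
If $M_0<M$, then $V\le M_0-1$ on $\{\phi\le1\}$, so $\overline V$ is continuous.
Since $V\ge\lfloor\phi\rfloor$, Lemma \ref{stair}(i) gives
$u_0(x)\le\ep\overline V(0,x/R)$. It remains to prove that
$\ep\overline V(t,x/R)$ is a supersolution, for then $u^\ep(T,0)\le\ep M_0$.

\step{Step 2: Points where the truncation is active.}
At such a point $\overline V$ has a local maximum in $(t,y)$, and
$f(\overline V)=0$. So we only need the non-local term to be non-positive. This
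is clear if $\overline V=M$. If $\overline V=M_0<M$, then $|y|\le e^{-X/2}$. The
interval $[e^{-X/2},1]$ then contributes at most $-e^{X/2}/4$. Positive
contributions come only from $|y'|>\pi/2$, and add up to at most
$CM\le Ce^{b^2X}$.

\step{Step 3: The other points.}
Here $\phi(y)<M$. Let $z\in[0,1)$ be the fractional part of
$\phi(y)+1+\lam^-t/\ep$. Since $\lam^-h'=E+E/P$, we must check that
\begin{equation}\label{need}
\frac\ep R\,\I[\overline V](y)\le\delta+\frac{E(z)}P.
\end{equation}
Put $\rho=e^{-31X}$. By Lemma \ref{stair}(ii), $|\phi(y')-\phi(y)|\le e^{-X}$
for $|y'-y|\le\rho$, and
$$\I^{1,\rho}[\overline V](y)\le\rho\sup_{|y'-y|\le\rho}|V_{yy}|
\le e^{30X}\sup_{|z'-z|\le e^{-X}}E(z').$$

Suppose first that $z\notin[a/2,2a]$. Since
$\I^{2,\rho}[\overline V]\le2M/\rho$, we have $\I[\overline V](y)\le e^{33X}$.
By \eqref{E}, $E(z)/P\ge\delta e^{aP}/P\ge R^{-1}e^{33X}$. Thus \eqref{need}
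holds.

Suppose now that $z\in[a/2,2a]$. The supremum of $E$ above is then at most
$2e^{-P/3}$. By \eqref{E}, $h(1-a)\le2e^{-aP}$ and $h(a/2)\ge-2e^{-aP}$. Hence,
for all $s\in\R$,
$$h(z+s)-h(z)\le\lfloor z+s+a\rfloor+4e^{-aP}\le\lfloor s+b\rfloor+4e^{-aP}.$$
The integrand of $J(y)$ vanishes for $|y'-y|\le\rho$. Therefore
$$\I[\overline V](y)\le J(y)+8e^{31X-aP}+2e^{30X-P/3}\le2e^{-(1-35b^2)X}.$$
Since $\ep\le1/2$, this gives \eqref{need}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
For each large $X$ set
\begin{gather*}
Z=\{z\in\pi R\Z:\ 0<|z|\le\varrho_X\},\\
\Omega=\{|x|<\varrho_X,\ \dist(x,Z)>r/4\}.
\end{gather*}
A \emph{spike} at $z$ is constant for $|x-z|\le r/2$ and descends to the level
of the floor on $r/2\le|x-z|\le r$. All transitions are rescalings of one smooth
profile, so the data built below belong to $C_b^\infty$.

\step{Step 1: Proof of (i).}
For $X=2^j$ with $j$ large, consider the block formed by spikes of height $1$ at
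the points of $Z$, on a floor of height $0$. Let $u_0$ be a sum of translates of
these blocks with disjoint supports. Given a small $\ep$, choose $j$ with
$e^{-b^2X}\le\ep\le e^{-b^2X/2}$, and put the origin at the center of that
block.

By Lemma \ref{speed}(ii), $u^0=1$ within distance $r/4$ of $Z$ for $t\le1$. Take
$A=e^{-b^2X}$, and replace $\varrho_X$ beforehand by a larger value if needed.
We also prolong the two outermost spikes of each block outwards, at height $1$,
up to $|x|=2\rho$, where $\rho=\varrho_X+2/\delta_A$. Proposition \ref{fast},
with $F=\{|x|\ge\rho\}$, then gives $u^0(t,0)\ge\lam^+t-A$. Proposition
\ref{slow}, with $c=d=0$, gives $u^\ep(t,0)\le\lam^-t+7\ep$. Since $A\le\ep$ and
$X\le2|\log\ep|/b^2$, assertion (i) follows from \eqref{gap}.

\step{Step 2: Nested data for (ii).}
We arrange that floors of larger and larger scale reach the origin one after
another. Let $t_j=1-2^{-j}$. We construct constants $c_j<1$, radii $\varrho_j$
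and data $0\le\psi_j\le c_j$, with $\psi_j=c_j$ for $|x|\ge\varrho_j-\ell_0$,
such that:
\begin{itemize}
\item[$(*)_j$] for all large $\rho$, every datum equal to $\psi_j$ on
$[-2\rho,2\rho]$ satisfies $u^0(t_j,\cdot)\ge c_j-\rho^{-1/2}$ on
$[-\rho,\rho]$.
\end{itemize}
Start with $\psi_1=c_1=1/2$ and $\varrho_1=1$. Then $(*)_1$ follows from Lemma
\ref{speed}(ii). Given $\psi_{j-1}$, take $X=X_j$ very large and put
\begin{gather*}
t_j'=\tfrac12(t_{j-1}+t_j),\qquad\varrho_j=\varrho_X,\qquad A=e^{-b^2X},\\
d_j=c_{j-1}-\lam^+t_{j-1},\qquad c_j=d_j+\lam^+t_j'.
\end{gather*}
For large $X$ we have $0<d_j<c_{j-1}<c_j<1$. Let $\psi_j$ equal $\psi_{j-1}$ on
$|x|\le r/2$, and let it descend from $c_{j-1}$ to the floor $d_j$ on
$r/2\le|x|\le r$. Give it spikes reaching the level $c_j$ at the points of $Z$,
and set $\psi_j=c_j$ for $|x|\ge\varrho_j$.

\step{Step 3: Proof of $(*)_j$.}
Let $u_0=\psi_j$ on $[-2\rho,2\rho]$. By Lemma \ref{speed}(ii), for $t\le1$,
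$$u^0\ge c_j\ \text{ on }[-\rho,\rho]\setminus\Omega,\qquad
u^0\ge c_{j-1}\ \text{ on }\{\varrho_{j-1}\le|x|\le r/4\}.$$
Let $\underline u=d_j-A+\lam^+t+\Phi_A$. On $[0,t_{j-1}]$, apply Proposition
\ref{fast} in $\Omega\setminus[-r/4,r/4]$, with
$F=\{|x|\le\varrho_{j-1}\}\cup\{|x|\ge\rho\}$. This is allowed because
$C\varrho_{j-1}/r^2+C/\rho\le\delta_A$ when first $X$ and then $\rho$ are large.
At time $t_{j-1}$, property $(*)_{j-1}$ also gives
$$u^0\ge c_{j-1}-(r/4)^{-1/2}\ge\underline u\quad\text{on }[-r/4,r/4].$$
We can therefore apply the proposition in all of $\Omega$ on $[t_{j-1},t_j']$,
with $F=\{|x|\ge\rho\}$. We obtain
\begin{equation}\label{filled}
u^0(t_j',\cdot)\ge c_j-2A\quad\text{on }[-\rho,\rho].
\end{equation}

Suppose that $u^0\ge c_j-s$ on $[-\rho,\rho]$ at some time, with
$\rho^{-1/2}\le s\le2A$. For large $\rho$ we have $C/\rho\le\delta_{s/2}$. So
the proposition, with $s/2$ in place of $A$, gives $u^0\ge c_j-s/2$ after a
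further time $s/\lam_{s/2}\le Cs(X+|\log s|)$. Starting from \eqref{filled} and
repeating, we reach the level $c_j-\rho^{-1/2}$ in total time at most
$CAX<t_j-t_j'$. Using a smaller speed in the last step, we end exactly at time
$t_j$. This proves $(*)_j$.

\step{Step 4: Proof of (ii).}
Let $u_0=\lim\psi_j$ and $\ep_j=e^{-b^2X_j}$. If $X_{j+1}$ is large enough,
\eqref{filled} holds for this datum. Together with Proposition \ref{slow} and
\eqref{gap}, it gives
\begin{align*}
(u^0-u^{\ep_j})(t_j',0)
&\ge\min\{\lam^+(t_j'-t_{j-1}),(\lam^+-\lam^-)t_j'\}-9\ep_j\\
&\ge\frac{c\,2^{-j}}{|\log\ep_j|}.
\end{align*}
Choose each $X_j$ so large that the last quantity exceeds $j\vartheta(\ep_j)$.
\qed

\section{Algebraic rates}\label{alg}
\subsection{Proof of Theorem \ref{algebraic}}
For (i), use \eqref{general} with $\eta=\ep^{1/17}$ and Proposition
\ref{holder}.

For (ii), let $w=w_{0,L}$, which is $\Z^N$-periodic. The energy
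$\av{-\frac12w\I[w]+W(w)-\sigma w}$ is bounded below, by \eqref{erg} and
$\av\sigma=0$. Its derivative is $L\av{\p_\tau w}-\av{(\p_\tau w)^2}$.
Integrating and using the Cauchy-Schwarz inequality, we get
$\av{w(\tau)}^2/\tau\le L\av{w(\tau)}+C$. Hence $|\Hb(0,L)|\le|L|$ and
$\omega(\delta)\le2\delta$. Take again $\eta=\ep^{1/17}$.

For (iii) and small $|L|$, the minimum and maximum points of $W'$ are constant
sub and supersolutions of the equation in \eqref{cell} with $p=0$. So $\omega$
vanishes near $0$. For small $\ep$, take $\eta$ to be a large multiple of
$\ep^{1/11}$. For the other $\ep$, use $|u^\ep-u^0|\le Ct$. \qed

\subsection{Proof of Proposition \ref{holder}}
Consider
\begin{equation}\label{torus}
\p_\tau v=\I[v]+L-W'(v)+\sigma(\tau,y)\quad\text{in }\R\times\T^N.
\end{equation}
All constants below are independent of $L$.

\begin{lem}[Separation of translates]\label{sep}
Let $W\in C^{2,1}$, and let $\lam=\Hb(0,L)=m/q$ in lowest terms, with $q\ge2$.
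There are solutions $v_s$ of \eqref{torus}, indexed by $s\in\frac1q\Z$, such
that $v_s-\lam\tau-s$ is bounded uniformly in $s$, and
$v_{s+1/q}-v_s\ge q^{-C}$.
\end{lem}

In the situation of the lemma, let $\delta=e^{-K}q^{-C}$. Consider the solution
with stress $L+\delta$ that starts from $v_0(0,\cdot)$. By Gronwall's lemma and
induction, it lies below $v_{i/q}$ at each integer time $i$. Hence
$\Hb(0,L+\delta)\le(m+1)/q$.

Now let $L_1<L_2$, and suppose that $\Delta=\min\{1,\Hb(0,L_2)-\Hb(0,L_1)\}$ is
positive. Choose a prime $q\in[4/\Delta,8/\Delta]$, and an integer $m$ not
divisible by $q$ with $0<m/q-\Hb(0,L_1)\le2/q$. By continuity, $\Hb(0,L)=m/q$
for some $L\in(L_1,L_2)$. Since $(m+1)/q<\Hb(0,L_2)$, we get
$L_2-L_1\ge e^{-K}q^{-C}\ge c\Delta^C$. Together with \eqref{erg}, this proves
the proposition. \qed

\subsection{Proof of Lemma \ref{sep}}
\mbox{}
\step{Step 1: An ordered orbit.}
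The function
$$\overline v(\tau,y)=\liminf_{i\to\infty}
\big(w_{0,L}(\tau+i,y)-\lfloor i\lam\rfloor\big)$$
is a continuous supersolution of \eqref{torus}, and $\overline v-\lam\tau$ is
bounded. If $n,k\in\Z$ and $n\lam\ge k$, then
$\lfloor i\lam\rfloor+k\le\lfloor(i+n)\lam\rfloor$. Hence
$\overline v(\cdot+n)-k\ge\overline v$.

Let $v^j$ be the solution that equals $\overline v$ at time $-j$. By comparison,
$v^j$ decreases with $j$, $v^j-\lam\tau$ is uniformly bounded, and
$v^j(\cdot+n)-k\ge v^{j+n}$. The limit $v$ therefore solves \eqref{torus}, and
$v(\cdot+n)-k\ge v$ whenever $n\lam\ge k$. It follows that
$v_s:=v(\cdot+n)-k$ depends only on $s=n\lam-k$ and is non-decreasing in $s$.
Moreover,
\begin{equation}\label{shift}
v_{s+1}=v_s+1,\qquad v_s(\tau+1,\cdot)=v_{s+\lam}(\tau,\cdot).
\end{equation}

\step{Step 2: Distortion estimates.}
For $s<s'$, the difference $\gamma=v_{s'}-v_s\ge0$ is $q$-periodic in time. It
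solves $\p_\tau\gamma=\I[\gamma]+V\gamma$, where
\begin{equation}\label{pot}
|V|\le K,\qquad|V+W''(v_s)|+|V+W''(v_{s'})|\le C\gamma.
\end{equation}
This is the only place where $W\in C^{2,1}$ is used. The kernel of $e^{\I}$ on
$\T^N$ lies between two positive constants. So every non-negative solution of
such a linear equation satisfies
\begin{equation}\label{harnack}
c\av\gamma(\tau-1)\le\gamma(\tau,y)\le C\av\gamma(\tau-1),\qquad
|\p_\tau\av\gamma|\le K\av\gamma.
\end{equation}
By \eqref{shift}, no difference vanishes identically. Thus each difference is
positive and comparable to its mean.

Let $\gamma,\tilde\gamma$ be two differences whose potentials satisfy
$|V-\tilde V|\le\beta(\tau)$, and let $F=\log(\tilde\gamma/\gamma)$. We claim
that, for $\tau'<\tau$,
\begin{gather}
\min F(\tau',\cdot)-\int_{\tau'}^\tau\beta\le F(\tau,\cdot)
\le\max F(\tau',\cdot)+\int_{\tau'}^\tau\beta,\label{ratio}\\
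\osc F(\tau,\cdot)\le Ce^{-c(\tau-\tau')}+2\int_{\tau'}^\tau\beta.\label{mix}
\end{gather}
Let $\hat\gamma$ solve the equation of $\gamma$, with datum $\tilde\gamma$ at
time $\tau'$. Comparison gives
$|\log(\tilde\gamma/\hat\gamma)|\le\int_{\tau'}^\tau\beta$. It also shows that
the range $[m_-,m_+]$ of $\hat\gamma/\gamma$ shrinks with time. This proves
\eqref{ratio}. Applying \eqref{harnack} to $\hat\gamma-m_-\gamma$ and
$m_+\gamma-\hat\gamma$, we see that $m_+-m_-$ decreases by a fixed factor in
each unit of time. Initially $m_+/m_-\le C$, and \eqref{mix} follows.

\step{Step 3: Closest returns.}
Let $p_k/q_k$, $0\le k\le n$, be the continued fraction convergents of $\lam$.
Then $q_0=1$, $q_n=q$ and $n\le C\log q$. Put $s_k=q_k\lam-p_k$ and $s_{-1}=-1$,
so that $|s_{n-1}|=1/q$. We use two classical facts, valid modulo $1$ for
$0\le k<n$. The points $i\lam$ with $0\le i<q_k$ are at least
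$|s_{k-1}|\ge|s_k|$ apart. The points $i\lam$ with $0\le i<2q_{k+1}$ leave no
gap longer than $|s_k|$.

Let $\gamma_k=|v_{s_k}-v_0|$, so that $\gamma_{-1}=1$. Since
$\gamma_k(\tau+i)=|v_{i\lam+s_k}-v_{i\lam}|(\tau)$, these facts give, for all
$\tau$,
\begin{equation}\label{cover}
\begin{gathered}
\int_\tau^{\tau+q_k}\av{\gamma_{k-1}}\le1,\qquad
\Sigma(\tau):=\int_\tau^{\tau+q_k}\av{\gamma_k}\le1,\\
\int_\tau^{\tau+2q_{k+1}}\av{\gamma_k}\ge1.
\end{gathered}
\end{equation}
By \eqref{pot}, we may apply \eqref{ratio} to $\gamma_{k-1}$ and $\gamma_k$ with
$\beta=C\av{\gamma_{k-1}+\gamma_k}$. Their ratio therefore varies by a bounded
factor on $[\tau,\tau+q_k]\times\T^N$. Using \eqref{cover} again, we obtain
\begin{equation}\label{rec}
\gamma_k(\tau,y)\ge c\,\Sigma(\tau)\,\gamma_{k-1}(\tau,y).
\end{equation}

\step{Step 4: A lower bound for $\Sigma$.}
Let $A=\lceil2q_{k+1}/q_k\rceil\ge2$. We claim that
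$\Sigma_0:=\min\Sigma\ge A^{-C}$. Take $\gamma=\gamma_k$ and
$\tilde\gamma=\gamma_k(\cdot+q_k)=|v_{2s_k}-v_{s_k}|$. By \eqref{pot}, we may
use $\beta=C\av{\gamma+\tilde\gamma}$.

At a minimum point $\tau_0$ of $\Sigma$ we have
$\av{\tilde\gamma}=\av\gamma\le C\Sigma_0$. In particular $F(\tau_0,\cdot)$
vanishes somewhere. By \eqref{mix} and \eqref{harnack},
$$|F(\tau_0,\cdot)|\le\inf_{l>0}\big(Ce^{-cl}+Ce^{Kl}\Sigma_0\big)
\le C\Sigma_0^\nu$$
for some fixed $\nu\in(0,1)$. Suppose that $F\le1/A$ on $[\tau_0,\tau]$, where
$\tau\le\tau_0+Aq_k$. Iterating $\gamma(\cdot+q_k)\le e^{1/A}\gamma$ gives
\begin{equation}\label{boot}
\int_{\tau_0}^{\tau+q_k}\av\gamma\le e(A+1)\Sigma_0.
\end{equation}
Then \eqref{ratio} gives $F(\tau,\cdot)\le CA\Sigma_0^\nu$.

If $\Sigma_0^\nu\le cA^{-2}$ with $c$ small, the last bound is less than
$1/(2A)$. By continuity, \eqref{boot} then holds up to $\tau=\tau_0+Aq_k$. Its
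right-hand side is less than $1$, which contradicts \eqref{cover}. This proves
the claim.

\step{Step 5: Conclusion.}
By \eqref{rec} and Step 4, $\gamma_k\ge c(q_k/q_{k+1})^C\gamma_{k-1}$ for
$0\le k<n$. Multiplying these inequalities gives
$\gamma_{n-1}\ge c^nq^{-C}\ge q^{-C'}$. By \eqref{shift}, every difference
$v_{s+1/q}-v_s$ is a time translate of $\gamma_{n-1}$. \qed

\section{Appendix}
\noindent{\bf Proof of Lemma \ref{stair}.}
In this proof $c$ and $C$ are absolute constants.

\step{Step 1: Definition of $\phi$.}
For $\al>0$ let
$$\Theta(\al)=\frac{\al^4}{\al^4+b^2},\qquad
m(\al)=\frac12\log\al+\frac32\log(1+\al)+X\Theta(\al).$$
Since $\al\Theta''/\Theta'\in[-5,3]$, we have
\begin{equation}\label{m}
m'(\al)\ge\frac2{1+\al},\qquad|m''(\al)|\le\frac{5m'(\al)}\al.
\end{equation}
The function $Q=e^{2m}=\al(1+\al)^3e^{2X\Theta}$ is smooth on $[0,\infty)$, with
$Q(0)=0$ and $Q'\ge1$. Define
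$$\phi(y)=Q^{-1}(\cot^2y).$$
Property (i) follows from $e^{m(\al)}\le(1+\al)^2e^X$ and $m(1)\ge X/2$. For
large $X$ we have $Q+|Q''|\le e^{7X}$ on $[0,e^X]$, so (ii) follows from the
chain rule.

\step{Step 2: A formula for $J$.}
By symmetry we may assume $0<y\le\pi/2$. Put $\al=\phi(y)$ and $\xi=\cot y$. For
the integers $j$ with $\al+j-b>0$, put $\xi_j=e^{m(\al+j-b)}=\cot y_j$, with
$0<y_j<\pi/2$. We use the identities
\begin{gather*}
\lfloor s+b\rfloor=\sum_{j\ge1}{\bf1}_{\{s\ge j-b\}}
-\sum_{j\le0}{\bf1}_{\{s<j-b\}},\\
\sum_{n\in\Z}(s+n\pi)^{-2}=\sin^{-2}s.
\end{gather*}
The term of index $j$ contributes $\cot(y-y_j)-\cot(y+y_j)$ to $J(y)$, whatever
the sign of $j$. Hence
\begin{equation}\label{J}
J(y)=(1+\xi^2)\sum_j\frac{2\xi_j}{\xi_j^2-\xi^2}
=\frac{1+\xi^2}\xi\sum_j\frac1{\sinh D_j},
\end{equation}
where $D_j=m(\al+j-b)-m(\al)$, and the second form requires $\al>0$. The terms
with $j\le0$ are negative.

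\step{Step 3: The case $\al\le2b$.}
We have $\Theta(2b)\le16b^2$ and $\Theta(1-b)\ge1-2b^2$. Thus
$\xi\le e^{16b^2X}$, and $\xi_j\ge(j-b)^2e^{(1-2b^2)X}\ge2\xi$ for $j\ge1$.
Formula \eqref{J} gives $J\le Ce^{-(1-34b^2)X}$, which is enough for large $X$.
In the two remaining cases we show that $J\le0$.

\step{Step 4: The case $2b<\al\le4$.}
Let $G=1-\Theta$, so that $|G'/G|\le4/\sqrt b$. For small $b$,
$$G(\al-b)\le\tfrac54G(\al),\qquad G(\al+1-b)\le\tfrac12G(\al).$$
Hence $|D_0|\le C+XG(\al)/4$. By the same bounds and the growth of the
logarithmic part of $m$,
$$D_j\ge\frac{XG(\al)}2+2\log\frac{1+\al+j-b}{1+\al}\qquad\text{for }j\ge1.$$
So the positive terms of $\sum1/\sinh D_j$ add up to at most $Ce^{-XG(\al)/2}$,
while the term $j=0$ is at most $-ce^{-XG(\al)/4}$. Since $G(\al)\ge G(4)>0$,
the sum is negative for large $X$.

\step{Step 5: The case $\al>4$.}
Let $\nu=m'(\al)\ge1/\al$. By \eqref{m}, $c\nu\le m'\le C\nu$ and
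$|m''|\le C\nu/\al$ on $[\al/4,2\al]$. For $1\le j\le\al/2$, this gives
$$|D_{\pm j}|\ge c\nu j,\qquad|D_j+D_{-j}|\le C\nu(1+j^2/\al).$$
Since $|(1/\sinh)'(D)|\le CD^{-2}e^{-D/2}$ for $D>0$, we get
$$\sum_{1\le j\le\al/2}\Big(\frac1{\sinh D_j}+\frac1{\sinh D_{-j}}\Big)
\le\frac C\nu\sum_{j\ge1}\Big(\frac1{j^2}+\frac1\al\Big)e^{-c\nu j}
\le\frac C\nu e^{-c\nu}.$$
For $j>\al/2$, \eqref{m} gives
$D_j\ge c\nu\al+2\log\frac{1+\al+j-b}{1+5\al/4}$. These terms add up to at most
$C\al e^{-c\nu\al}\le C\nu^{-1}e^{-c\nu}$. Finally, $|D_0|\le Cb\nu$, and
$\sinh D\le De^D$ for $D>0$. Therefore
$$\sum_j\frac1{\sinh D_j}\le\frac C\nu e^{-c\nu}-\frac{e^{-Cb\nu}}{Cb\nu}.$$
The right-hand side is negative if $b$ is smaller than an absolute constant.
\qed

\end{document}
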